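\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hm}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\da}{\partial_{\alpha}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{A short proof of the absence of splat singularities\\ for the one-phase Muskat problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
C\'ordoba and Pernas-Casta\~no showed, by energy estimates in a complex strip, that the interface of the one-phase Muskat problem cannot collapse along an arc. We give a short proof based on one conservation law and elementary complex analysis. It requires no bound on the regularity of the interface near the time of breakdown.
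\end{abstract}

\section{Introduction}

In the one-phase Muskat problem an incompressible fluid fills a region $\Omega(t)$ of a porous medium, and the rest of the plane is dry. The velocity $u$ and the pressure $p$ obey Darcy's law
\[
\frac{\mu}{\kappa}u=-\nabla p-(0,g\rho)\quad\text{in }\Omega(t),\qquad p=0\quad\text{on }\partial\Omega(t),
\]
where the viscosity $\mu$, the permeability $\kappa$, the density $\rho$ and the gravity $g$ are positive constants.

A free boundary may run into itself at a point (a \emph{splash}) or along a whole arc (a \emph{splat}). Both happen for water waves \cite{finite}, and the splash also happens for the one-phase Muskat problem \cite{splash}. C\'ordoba and Pernas-Casta\~no \cite{CP} proved that the splat does not; see \cite{CP2} for inhomogeneous media. Our purpose is to give a simpler proof of the theorem of \cite{CP}.

We identify $\R^2$ with $\C$, so that $a^\perp=ia$. The fluid lies below a curve $z=z_1+iz_2$ with $z(\alpha+2\pi,t)=z(\alpha,t)+2\pi$. The contour equations for $z$ and the $2\pi$-periodic vorticity strength $\varpi$ are (see \cite{hele,CP})
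\begin{align}
BR(\alpha,t)&=\frac{1}{2\pi}PV\int_{\R}\frac{(z(\alpha,t)-z(\beta,t))^{\perp}}{|z(\alpha,t)-z(\beta,t)|^{2}}\,\varpi(\beta,t)\,d\beta,\label{br}\\
\partial_t z&=BR+c\,\da z,\label{zt}\\
c(\alpha,t)&=\frac{\alpha+\pi}{2\pi}\int_{-\pi}^{\pi}\frac{\partial_\beta z\cdot\partial_\beta BR}{|\partial_\beta z|^2}\,d\beta-\int_{-\pi}^{\alpha}\frac{\partial_\beta z\cdot\partial_\beta BR}{|\partial_\beta z|^2}\,d\beta,\label{c}\\
\varpi&=-2BR\cdot\da z-2\frac{\kappa g\rho}{\mu}\,\da z_2.\label{vor}
\end{align}
Rescaling $t$ and $\varpi$, we take $\kappa g\rho/\mu=1$. The Rayleigh--Taylor function is then
\begin{equation}\label{rt}
\sigma=BR\cdot\da^\perp z+\da z_1 .
\end{equation}

The system is posed for curves that satisfy the arc-chord condition
\[
\mathcal F(z)(\alpha,\beta)=\frac{\beta^2}{|z(\alpha)-z(\alpha-\beta)|^2}\in L^\infty(\R^2).
\]
A \emph{solution on $[0,T)$} is understood in the usual sense: the arc-chord condition holds at each time $t<T$, and
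\[
z-\alpha\in C([0,T);H^k(\T))\cap C^1([0,T);H^{k-1}(\T)),\qquad \varpi(\cdot,t)\in H^{k-1}(\T).
\]
For $k\ge4$ this gives $z-\alpha\in C^1([0,T);C^2(\T))$ and $\varpi(\cdot,t)\in C^1(\T)$, which is all the smoothness we shall use.

\begin{thm}\label{main}
Let $z_0-\alpha\in H^k(\T)$, $k\ge4$, and $\mathcal F(z_0)\in L^\infty$. Let $z$ be a solution of \eqref{br}--\eqref{vor} on $[0,T)$, $0<T<\infty$, with initial datum $z_0$, and let $z(\alpha,T)=\lim_{t\uparrow T}z(\alpha,t)$ exist for every $\alpha$. Then there are at most countably many pairs $\alpha<\beta$ with $z(\alpha,T)=z(\beta,T)$.

In particular no splat occurs: there are no $t\in[0,T]$ and disjoint nondegenerate intervals $I_1,I_2\subset\R$ with $z(I_1,t)=z(I_2,t)$.
\end{thm}

The pointwise limit only serves to give a meaning to the curve at time $T$. In \cite{CP} the curve stays smooth up to $T$, whereas here its curvature is allowed to blow up.

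The paper is arranged as follows. In Section \ref{dom} we show that the fluid domain expands in a frame that falls with gravity. In Section \ref{inst} we prove that the interface is analytic in a strip that never shrinks. Section \ref{nosplat} contains the proof of Theorem \ref{main}.

The idea of excluding the splat by analyticity is that of \cite{CP}. There the width of the strip is controlled by $H^4$ energy estimates. These degenerate with the arc-chord constant, and must be repeated for a transformed equation in which the colliding arcs are pulled apart. Here we parametrize the interface by the complex potential of the flow. A conservation law then turns each Fourier coefficient at time $t$ into an integral over the \emph{initial} curve. That curve lies strictly inside the fluid, so the integral is exponentially small, however close the interface is to touching itself.

The ingredients come from the classical theory of Hele-Shaw flows. The falling frame is used by Alazard and Koch \cite{AK}, and the sign of $\sigma$ is obtained from Hopf's lemma as in \cite{splash}. Lemma \ref{moment} is a periodic form of Richardson's conservation of moments \cite{Ri}. Continuing a conformal map by means of moment identities is a standard device for quadrature domains \cite{Da,AS}. For injection into a bounded domain, the analyticity of the boundary at positive times is studied in \cite{Gu}, and the singularities of the conformal map are known to move away from the disc \cite{GPV,GL}. Theorem \ref{thinst} is an explicit counterpart of these facts. The obstacle formulation \cite{EJ,AK}, together with Sakai's classification of boundaries with a Schwarz function \cite{Sa}, suggests another route to Theorem \ref{main}, through a much deeper regularity theory.

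None of these results is assumed below. Apart from basic function theory, we use only the Plemelj formula and Hopf's lemma.

\section{The evolution of the fluid domain}\label{dom}

Set $Z(\alpha,t)=z(\alpha,t)+it$. Let $\Gamma_t$ be the curve $Z(\R,t)$ and $D_t$ the domain below it. The vector $\da^\perp Z$ points out of $D_t$, and by \eqref{zt} and \eqref{rt}
\begin{equation}\label{normal}
\sigma=\partial_tZ\cdot\da^\perp Z=\im\big(\partial_tZ\,\overline{\da Z}\big).
\end{equation}
Integrals over $\Gamma_t$ are taken over one period, in the direction of increasing $\alpha$. We write $\Hm=\{\zeta:\im\zeta<0\}$.

The variable $\xi=e^{-iw}$ identifies $D_t$, modulo $2\pi$, with a Jordan domain punctured at $\xi=0$. For bounded $2\pi$-periodic harmonic functions the puncture is removable, so they obey the maximum principle. Let $\A_t$ be the class of bounded $2\pi$-periodic functions that are holomorphic in $D_t$ and continuous on $\overline{D_t}$. Every $G\in\A_t$ is holomorphic in $\xi$ at $\xi=0$. Hence it has a limit $G(-i\infty)$, both $G-G(-i\infty)$ and $G'$ are $O(e^{\im w})$ as $\im w\to-\infty$, and Cauchy's formula reads
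\begin{equation}\label{cauchy}
\int_{\Gamma_t}G\,dw=2\pi\,G(-i\infty).
\end{equation}

\begin{lem}\label{pot}
For each $t\in[0,T)$ there is a conformal map $\Phi_t$ of $D_t$ onto $\Hm$, extending to a homeomorphism of the closures, such that $\Phi_t-w$ and $\Phi_t'$ belong to $\A_t$, $\Phi_t(Z(0,t))=0$, and
\begin{equation}\label{key}
\Phi_t'(Z)\,\da Z=\sigma>0 .
\end{equation}
\end{lem}

\begin{proof}
Fix $t$ and define, for $w\in D_t$,
\[
W(w)=\frac1{2\pi i}PV\int_\R\frac{\varpi(\beta)}{w-Z(\beta)}\,d\beta=\frac1{4\pi i}\int_{-\pi}^{\pi}\varpi(\beta)\cot\frac{w-Z(\beta)}2\,d\beta .
\]
The Plemelj formula \cite[Ch.~2]{Mu} says that a Cauchy integral $\frac1{2\pi i}\int\frac{\varphi(\tau)}{\tau-w}d\tau$ with H\"older density on a smooth oriented curve extends continuously to the curve from its right side, with boundary value equal to the principal value minus $\varphi/2$. Taking $\varphi=-\varpi/\da Z$ we find
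\[
W\in\A_t,\qquad W(Z)=\overline{BR}+\frac{\varpi}{2\,\da Z}.
\]
By \eqref{vor}, $W(Z)\da Z=-\da z_2-i\,BR\cdot\da^\perp z$, that is,
\[
(1+iW(Z))\,\da Z=\sigma .
\]
Since $\sigma$ is real, \eqref{cauchy} shows that $1+iW(-i\infty)$ is real. But $W(-i\infty)=\frac1{4\pi}\int_{-\pi}^\pi\varpi\,d\beta$ is also real, so it is zero. Let $\Phi_t$ be the primitive of $1+iW$ that vanishes at $Z(0,t)$. Then $\Phi_t-w$ is periodic by \eqref{cauchy}, and bounded because $W=O(e^{\im w})$. On $\Gamma_t$ the function $\Phi_t$ takes the real values
\begin{equation}\label{theta}
\theta(\alpha,t):=\Phi_t(Z(\alpha,t))=\int_0^\alpha\sigma(\beta,t)\,d\beta,\qquad \theta(\alpha+2\pi,t)=\theta(\alpha,t)+2\pi .
\end{equation}

The function $p_t:=-\im\Phi_t$, which is the normalized pressure, is periodic and harmonic. It vanishes on $\Gamma_t$ and tends to $+\infty$ as $\im w\to-\infty$, so it is positive in $D_t$. As $\Gamma_t$ is $C^2$, Hopf's lemma says that its outer normal derivative is strictly negative. Thus $\sigma=-\nabla p_t\cdot\da^\perp Z>0$.

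Consequently $e^{-i\Phi_t}$, as a function of $\xi$, is holomorphic in a Jordan domain, vanishes at $\xi=0$, and maps the boundary bijectively onto the unit circle. By the argument principle it maps the closed domain bijectively onto the closed unit disc. Since $\Phi_t(w+2\pi)=\Phi_t(w)+2\pi$, it follows that $\Phi_t$ is a homeomorphism of $\overline{D_t}$ onto $\overline\Hm$.
\end{proof}

\begin{lem}\label{mono}
If $0\le s<t<T$, then $\overline{D_s}\subset D_t$ and $p_s\le p_t$ on $\overline{D_s}$.
\end{lem}

\begin{proof}
Fix a point $w$ and let $d(t)$ be its signed distance to $\Gamma_t$, positive when $w\in D_t$. The function $d$ is continuous. At each of its zeros, its derivative is the normal velocity $\sigma/|\da Z|$ of the curve at $w$, which is positive. Hence $d(s)\ge0$ implies $d(t)>0$, and this is the inclusion. The function $p_t-p_s$ is bounded, periodic and harmonic in $D_s$, and it is positive on $\Gamma_s$. The maximum principle gives the inequality.
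\end{proof}

\section{Instant analyticity}\label{inst}

Let $f_t=\Phi_t^{-1}$, let $L$ be the length of one period of $\Gamma_0$, and put
\[
h(t)=\min_{\Gamma_0}p_t .
\]
By Lemma \ref{mono}, $h$ is positive and nondecreasing on $(0,T)$.

\begin{thm}\label{thinst}
For $0<t<T$ the map $f_t$ extends holomorphically to the half-plane $\{\im\zeta<h(t)\}$, where it satisfies
\begin{equation}\label{bound}
|f_t'(\zeta)-1|\le\frac{L}{2\pi}\,\frac1{e^{h(t)-\im\zeta}-1}.
\end{equation}
\end{thm}

The proof rests on the following conservation law.

\begin{lem}\label{moment}
If $0<t<T$ and $G\in\A_t$, then $\displaystyle\int_{\Gamma_t}G\,d\bar w=\int_{\Gamma_0}G\,d\bar w$.
\end{lem}

\begin{proof}
By Lemma \ref{mono}, the function
\[
M(s)=\int_{-\pi}^\pi G(Z(\alpha,s))\,\overline{\da Z(\alpha,s)}\,d\alpha
\]
is defined and continuous on $[0,t]$, and for $s<t$ the function $G$ is holomorphic near $\overline{D_s}$. For such $s$ we differentiate, integrate by parts in $\alpha$, and use \eqref{normal} and \eqref{key}:
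\begin{align*}
M'(s)&=\int_{-\pi}^\pi G'(Z)\big(\partial_sZ\,\overline{\da Z}-\da Z\,\overline{\partial_sZ}\big)\,d\alpha\\
&=2i\int_{-\pi}^\pi G'(Z)\,\sigma\,d\alpha=2i\int_{\Gamma_s}G'\,\Phi_s'\,dw .
\end{align*}
The product $G'\Phi_s'$ belongs to $\A_s$ and vanishes at $-i\infty$. So $M'(s)=0$ by \eqref{cauchy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thinst}]
By Lemma \ref{pot}, the function $f_t'=1/(\Phi_t'\circ f_t)$ is periodic, holomorphic in $\Hm$ and continuous on $\overline\Hm$, and it tends to $1$ at $-i\infty$. Therefore
\[
f_t'(\zeta)=1+\sum_{n\ge1}a_ne^{-in\zeta}\quad\text{in }\Hm,\qquad a_n=\frac1{2\pi}\int_0^{2\pi}f_t'(x)\,e^{inx}\,dx .
\]
We conjugate, substitute $w=f_t(x)$, and apply Lemma \ref{moment} to $G=e^{-in\Phi_t}\in\A_t$:
\[
2\pi\,\overline{a_n}=\int_{\Gamma_t}e^{-in\Phi_t}\,d\bar w=\int_{\Gamma_0}e^{-in\Phi_t}\,d\bar w .
\]
On $\Gamma_0$ we have $|e^{-in\Phi_t}|=e^{-np_t}\le e^{-nh(t)}$, whence
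\[
|a_n|\le\frac L{2\pi}\,e^{-nh(t)} .
\]
Thus the series converges for $\im\zeta<h(t)$, and summing the geometric majorant gives \eqref{bound}.
\end{proof}

\section{Non-splat singularity}\label{nosplat}

\subsection{Double points of an analytic boundary}

The limit of the maps $f_t$ may have critical points on $\R$, and an analytic curve with critical points can retrace an arc. The next lemma shows that injectivity in $\Hm$ prevents this.

\begin{lem}\label{double}
Let $f$ be holomorphic in a neighborhood of $\overline\Hm$ and injective in $\Hm$, with $f(\zeta+2\pi)=f(\zeta)+2\pi$. Then the set
\[
E=\{(a,b)\in\R^2:\ a<b,\ f(a)=f(b)\}
\]
is discrete, and hence at most countable.
\end{lem}

\begin{proof}
We first claim that
\begin{equation}\label{opp}
f'(a)\ne0,\quad f'(b)\ne0\quad\text{and}\quad f'(a)/f'(b)<0\qquad\text{for all }(a,b)\in E .
\end{equation}
Near $a$ we can write $f=f(a)+\psi^m$, with $m\ge1$, $\psi(a)=0$ and $\psi'(a)\neq0$. So the image of a small lower half-disc centered at $a$ contains an initial segment of every ray from $f(a)$ whose angle lies in a certain open interval of length $m\pi$. The same holds at $b$, with an interval of length $m'\pi$. The two half-discs have disjoint images, so the two intervals are disjoint modulo $2\pi$. This forces $m=m'=1$, and the half-planes $f'(a)\Hm$ and $f'(b)\Hm$ must be opposite. This is \eqref{opp}.

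Suppose now that the set $K$ of non-isolated points of $E$ is not empty. It is closed in $\{a<b\}$ and invariant under translation by $(2\pi,2\pi)$. Moreover $b-a\le2\sup_{x\in\R}|f(x)-x|<\infty$ on $K$. Hence $b-a$ attains its maximum over $K$ at some point $(a,b)$.

By \eqref{opp}, near $(a,b)$ the equation $f(x)=f(y)$ is equivalent to $y=\phi(x)$, where $\phi$ is holomorphic, $\phi(a)=b$ and $\phi'(a)<0$. As $(a,b)$ is not isolated in $E$, the real-analytic function $\im\phi(x)$ has real zeros accumulating at $a$. It therefore vanishes for all real $x$ near $a$, and so $(x,\phi(x))\in K$ for all these $x$. But $\phi(x)-x>b-a$ when $x$ is slightly smaller than $a$, which contradicts the maximality.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We first note that the parametrization cannot stall:
\begin{equation}\label{speed}
|\da z(\alpha,t)|\ge\delta:=\frac{\min|\da z_0|}{\max|\da z_0|}>0\qquad\text{for all }\alpha\in\R,\ t<T .
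\end{equation}
Indeed, by \eqref{zt} and \eqref{c}, the function $\ell=\log|\da z|$ satisfies $\partial_t\ell=c\,\da\ell+B(t)$, where $2\pi B(t)$ is the first integral in \eqref{c}. So the locally Lipschitz functions $\max_\alpha\ell$ and $\min_\alpha\ell$ both have derivative $B(t)$ almost everywhere, and their difference is constant. Since one period of the curve has length at least $2\pi$, we have $\max_\alpha|\da z|\ge1$, and \eqref{speed} follows. (For the usual parametrization with constant speed, $\delta=1$.)

Let $U=\{\im\zeta<\frac12h(T/2)\}$. As $h$ is nondecreasing, Theorem \ref{thinst} gives a constant $C$ such that
\[
|f_t'|\le C\quad\text{in }U\qquad\text{for all }t\in[T/2,T).
\]
Also $f_t(0)=Z(0,t)$ converges as $t\uparrow T$. By Montel's theorem there are times $t_j\uparrow T$ such that $f_{t_j}$ converges locally uniformly in $U$ to a holomorphic function $f$. It satisfies $f(\zeta+2\pi)=f(\zeta)+2\pi$, so it is not constant, and by Hurwitz's theorem it is injective in $\Hm$. Thus Lemma \ref{double} applies to $f$.

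It remains to compare $f$ with $z(\cdot,T)$. By \eqref{theta},
\[
Z(\alpha,t)=f_t(\theta(\alpha,t)),\qquad|\theta(\alpha,t)-\alpha|\le2\pi .
\]
Differentiating the first relation and using \eqref{speed}, we get $\da\theta\ge\delta/C$ for $t\in[T/2,T)$. Hence
\[
\theta_*(\alpha):=\limsup_{j\to\infty}\theta(\alpha,t_j)
\]
is finite and strictly increasing in $\alpha$. For each $\alpha$ we pass to the limit along a subsequence that realizes this upper limit, and obtain
\[
z(\alpha,T)+iT=f(\theta_*(\alpha)).
\]
So $(\alpha,\beta)\mapsto(\theta_*(\alpha),\theta_*(\beta))$ maps the pairs $\alpha<\beta$ with $z(\alpha,T)=z(\beta,T)$ injectively into the countable set $E$. This proves the first assertion.

If $z(I_1,T)=z(I_2,T)$ with $I_1\cap I_2=\emptyset$, then every point of $I_1$ belongs to one of these countably many pairs. This is impossible for a nondegenerate interval. At times $t<T$ the curve is injective by the arc-chord condition, so the proof is complete.\qed

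\end{document}
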